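# Manin's quantum groups beyond the Koszul case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriegk and Van den Bergh described the comodules over Manin's bialgebra end(A) when A is distributive. We prove that their description holds for every cubic Artin–Schelter regular algebra of dimension three. For each N ≥ 3 we show that it fails for some N-Koszul algebra, which answers their question whether N-Koszul algebras are distributive. We then determine the comodules over the Hopf algebra aut(A) for a class of cubic algebras containing all Yang–Mills algebras and the very general cubic algebra of Type A. These algebras have monoidally equivalent comodule categories. In contrast with the Koszul case, cubic regular algebras fall into infinitely many quantum-symmetric equivalence classes.

## 1. Introduction

The field k is algebraically closed, and we often omit tensor signs. Let A = TV/(R), with V finite dimensional and R ⊂ V^N. Write end(A) and aut(A) for the universal bialgebra and the universal Hopf algebra that coact on A preserving its grading [Ma]. Inside V^m put

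$$R_s=V^{s-1}RV^{m-N-s+1},\qquad R_I=\bigcap_{s\in I}R_s,\qquad C_I=R_I\Big/\sum_{J\supsetneq I}R_J .$$

The algebra A is *distributive* if the R_s generate a distributive lattice for every m.

*Regular* means Artin–Schelter Gorenstein of finite global dimension, with no growth condition. A *cubic regular algebra* is a regular algebra TV/(R) of dimension 3 with N = 3. Put n = dim V. Then n ≥ 2, and the minimal resolution of k is

$$0\to A(-4)\to A(-3)^n\to A(-1)^n\to A\to k\to0 .$$

So A is 3-Koszul. The space RV ∩ VR is a line kw, and w is a nondegenerate tensor both in V⊗R and in R⊗V [AS, DV]. The growth is polynomial exactly when n = 2, which is the case of Artin and Schelter.

### Known results

- **Kriegk–Van den Bergh** [KV, Prop. 4.3]. Let Cube_• be their monoidal category of representations of commutative hypercubes. If A is distributive, then CoMod(end(A)) is monoidally equivalent to the quotient of Cube_• by the localizing subcategory generated by the simples S_I with C_I = 0.
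- **Distributivity.** Koszul algebras are distributive by Backelin's theorem [PP]. The paper [KV] proves distributivity for the Yang–Mills algebras and for cubic regular algebras of Type A. It leaves open the other cubic types, and whether every N-Koszul algebra in the sense of Berger [Be] is distributive.
- **Raedschelders–Van den Bergh** [RV]. If A is Koszul and regular of dimension d, then aut(A) is a quasi-hereditary coalgebra. Its representation ring is ℤ⟨r₁,…,r_{d−1},r_d^{±1}⟩, and its monoidal category of comodules depends only on d.
- **Quantum-symmetric equivalence** [H1]. Call A and B *QS-equivalent* if some monoidal equivalence CoMod(aut(A)) ≃ CoMod(aut(B)) sends the graded algebra A to B. The Koszul regular algebras of a given dimension form one class. For N > 2, a presentation of aut(A) is known for N-Koszul regular A [CWW], and QS-equivalence has been reduced to the nonvanishing of a bi-Galois object [H2, H3]. The classification theorems in [H1–H3] concern N = 2.

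### New results

**Theorem A.** *Every cubic regular algebra with two generators is distributive. For each such algebra, CoMod(end(A)) is monoidally equivalent to Cube_•/𝒮, where 𝒮 is generated by the S_I such that I contains two elements differing by 2.*

Chen and Liu [CL] show that, apart from k[x], an N-Koszul regular algebra with N > 2 and the Hilbert series of a weighted polynomial ring is 3-Koszul of dimension 3. Hence **the theorem of [KV] holds for every N-Koszul regular algebra with such a Hilbert series.** Conjecturally, all regular algebras of polynomial growth have such a Hilbert series.

**Theorem B.**

1. *Let A be infinite dimensional. If CoMod(end(A)) is equivalent, even just as a k-linear category, to a quotient of Cube_• by a localizing subcategory, then A is distributive.*
2. *For every N ≥ 3 there is an infinite dimensional N-Koszul algebra of global dimension 3 that is not distributive.*
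3. *Every N-Koszul algebra of global dimension at most 2 is distributive.*

For a cubic regular algebra, regard w as an n²×n² matrix X₀. Obtain X_{m+1} from X_m by inverting it and rotating its four tensor legs by one step (see §4.1). Let res(A) be the least m for which X_m is singular. If there is no such m, put res(A) = ∞ and call A *non-resonant*.

**Theorem C.** *Let A be a non-resonant cubic regular algebra with n generators. Let Q = TV/(g), where g ∈ V⊗V is any nondegenerate tensor. For n = 2 one may take Q = k[x,y].*

1. *For each d ∈ ℤ there is an isomorphism of coalgebras*
$$\operatorname{aut}(A)_d\;\cong\;\operatorname{aut}(Q)_{\lceil d/2\rceil}\otimes\operatorname{aut}(Q)_{\lfloor d/2\rfloor},$$
*where the matrix coefficients of V have degree 1.*
2. *The coalgebra aut(A) is quasi-hereditary. With v = [V], r = [R] and D = [kw], its representation ring is*
$$\mathbb Z\langle v,r,D^{\pm1}\rangle\big/\big(vD^ev-D^erD^{-e-1}rD^e:\ e\in\mathbb Z\big).$$
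3. *A cubic regular algebra B, with any number of generators, is QS-equivalent to A if and only if it is non-resonant. If such a B has n generators, then aut(B) is a 2-cocycle twist of aut(A).*

**Theorem D.** *The number res(A) is invariant under QS-equivalence. In characteristic zero:*

1. *All Yang–Mills algebras are non-resonant. So are the Type A algebras whose parameters lie outside a countable union of curves in ℙ².*
2. *Every value 0, 1, 2, …, ∞ of res occurs for a noetherian down-up algebra. Hence the cubic regular algebras with two generators form infinitely many QS-equivalence classes.*

We do not describe the comodules over aut(A) for resonant A. Theorem A has no such restriction.

## 2. Proof of Theorem B

We use Berger's *extra condition*, which holds in every N-Koszul algebra [Be]:

$$R_s\cap R_{s'}\subset R_l\qquad\text{for } s\le l\le s'<s+N .$$

Hilbert series are denoted by H.

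**Lemma 1.** *In each degree m we have Σ_I dim C_I ≥ dim V^m. If equality holds, the R_s generate a distributive lattice.*

*Proof.* Lift each C_I to a subspace C̃_I of R_I. Descending induction on I gives R_I = Σ_{J⊃I} C̃_J. The case I = ∅ gives the inequality. If equality holds, then V^m = ⊕ C̃_J, and each R_s is a sum of some of these summands. ∎

**Part 1.** By [KV, §3], CoMod(end(A)) = ⊕_m Mod(Z_m), where Z_m is the endomorphism algebra of the configuration of subspaces (V^m; R₁, R₂, …). The indecomposable summands of this configuration correspond to the indecomposable projective Z_m-modules, by a contravariant fully faithful functor.

Suppose the configuration is not distributive. Then it has an indecomposable summand Y with dim Y ≥ 2. Since A_m ≠ 0, it also has the summand T = (k; 0, …, 0). Now dim Hom(T,Y) = dim Y ≥ 2.

A quotient of Cube_• is a direct sum of categories of representations of subposets of cubes. In such a category, Hom spaces between indecomposable projectives have dimension at most 1. So the two categories are not equivalent.

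**Part 2.** Take generators u, x, y, a, b, c, z, e and the five relations

$$f_1=u^{N-1}x,\qquad f_2=yc^{N-2}b-xc^{N-2}a,$$
$$f_3=c^{N-2}az,\qquad f_4=c^{N-2}bz,\qquad f_5=c^{N-3}bze .$$

Use a degree-lexicographic order with y > x. The leading words have exactly three overlaps:

$$yc^{N-2}bz,\qquad c^{N-2}bze,\qquad yc^{N-2}bze .$$

Each reduces to zero in both ways, using f₃ after f₂. So the f_i form a Gröbner basis. All powers of u are nonzero, so A is infinite dimensional.

The first two overlaps are Anick chains, with tails z and e. The third is not a chain, because it has the first as a proper prefix. No leading word begins with z or e, so there are no higher chains. Anick's resolution [An] is therefore

$$0\to A(-N-1)^2\to A(-N)^5\to A(-1)^8\to A\to k\to0 .$$

It is minimal for degree reasons. Thus A is N-Koszul of global dimension 3.

In degree 2N+1 consider the monomials

$$\mu=u^{N-1}xc^{N-2}aze,\qquad \mu'=u^{N-1}yc^{N-2}bze .$$

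We have μ ∈ R₁, μ′ ∈ R_{N+2} and μ′ − μ ∈ R_N. Hence μ ∈ R₁ ∩ (R_N + R_{N+2}).

The coefficient of μ vanishes on R_{N+2}, because c^{N−3}aze occurs in no relation. On R_N it is minus the coefficient of μ′, and the coefficient of μ′ vanishes on R₁. So the coefficient of μ vanishes on (R₁∩R_N) + (R₁∩R_{N+2}). This space therefore does not contain μ, and distributivity fails.

**Part 3.** Since Tor₃^A(k,k) = 0, we have RV ∩ VR = 0. The extra condition then gives R_s ∩ R_{s′} = 0 for 0 < s′ − s < N. So each nonzero C_I is a quotient of the corresponding product A_{a₀}⊗R⊗A_{a₁}⊗⋯⊗R⊗A_{a_l}.

Put n = dim V and ν = dim R, so that 1/H_A = 1 − nt + νt^N. The generating series of Σ_I dim C_I is coefficientwise at most

$$\frac{H_A}{1-\nu t^NH_A}=\frac1{1-nt}.$$

Lemma 1 finishes the proof. ∎

## 3. Proof of Theorem A

Let A be cubic regular with V = kx ⊕ ky. Then

$$1/H_A=1-2t+2t^3-t^4=(1-t)^2(1-t^2).$$

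We use two facts from [ATV1, Thm 8.1] and [ATV2, Thms 3.9, 4.1]. Both remain true after extending the ground field.

- A is a noetherian domain.
- If L is a finitely generated graded module with GKdim L ≤ 1, then Hom(L,A) = Ext¹(L,A) = 0.

It follows that a module with a graded free resolution of length at most 1 has no nonzero finitely generated graded submodule of GK-dimension at most 1. The free modules here may have infinite rank.

**Lemma 2.** *Let P be a right A-module with a graded free resolution of length at most 1. Let K = k(τ). Then right multiplication by z = x + τy is injective on P_K = P⊗K.*

*Proof.* Put L = A_K/zA_K. Every graded subquotient of L has Hilbert series f(t)/((1−t)(1−t²)) with f ∈ ℤ[t]. Its multiplicity f(1) is a nonnegative integer and is additive in exact sequences. Multiplicity zero implies GK-dimension at most 1. The module L has multiplicity 1 and projective dimension 1.

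Suppose uz = 0 with u ∈ P_K homogeneous and nonzero. Consider the map L → P_K sending 1 to u. Its image has positive multiplicity, so its kernel has multiplicity 0. The kernel is therefore zero. Thus the annihilator of u is exactly zA_K.

Clear denominators and write u = Σ u_l τ^l with u_l ∈ P. Then u_l x = −u_{l−1}y, where u_{−1} = 0. By induction every u_l is a torsion element over the Ore domain A. So ua = 0 for some nonzero a ∈ A, and therefore a ∈ zA_K.

Write φ(τ)a = z·b(τ), where b ∈ A[τ] and φ ∈ k[τ] is nonzero of minimal degree. If φ(τ₀) = 0, then b(τ₀) = 0 because A is a domain, and we could cancel τ − τ₀. So φ is constant. But z·b(τ) has positive degree in τ, a contradiction. ∎

Write w = x⊗r₁ + y⊗r₂ = r₁⊗x′ + r₂⊗y′. Here r₁, r₂ is a basis of R, and x′, y′ is a basis of V. Adjoin free variables p, q of degree 3 to A, and put

$$\mathcal B=\big(A*k\langle p,q\rangle\big)\big/(xp+yq,\;px'+qy').$$

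This algebra is graded by the words λ in two letters v, r. The generators x, y have degree v, and p, q have degree r.

**Lemma 3.** *We have H_𝓑 = 1/(1 − 2t + t⁴), and every component 𝓑_λ is nonzero.*

*Proof.* Let P_l be the part of 𝓑 of degree l in p, q. It is a right A-module, and P₀ = A. Imposing the relations at the last occurrence of p or q shows that P_{l+1} is the cokernel of

$$\partial:(P_l\otimes A)(-4)^2\to(P_l\otimes A)(-3)^2,\qquad(\eta,\xi)\mapsto(\eta x+x'\xi,\ \eta y+y'\xi).$$

In this formula x, y act on the right of P_l, and x′, y′ act on the left of A. So ∂ is a map of free right A-modules.

We prove by induction that ∂ is injective. By the previous step, Lemma 2 applies to P_l. Suppose ∂(η,ξ) = 0. Over K we get

$$\eta\,(x+\tau y)=-(x'+\tau y')\,\xi .$$

Each of the two operators is injective on the tensor factor where it acts. So η and ξ have the same tensor rank.

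Let U, U′ ⊂ A be the smallest subspaces with ξ ∈ P_l⊗U and η ∈ P_l⊗U′. Then dim U = dim U′, and x′U + y′U ⊂ U′. If U ≠ 0, some nontrivial linear combination of the two maps x′, y′: U → U′ is singular, since k is algebraically closed. This is impossible in a domain. Hence ξ = η = 0.

It follows that H_{P_{l+1}} = (2t³ − 2t⁴) H_A H_{P_l}. Summing over l gives

$$1/H_{\mathcal B}=1/H_A-2t^3+2t^4=1-2t+t^4 .$$

Lemma 2 gives dim 𝓑_{λv} ≥ dim 𝓑_λ. The space 𝓑_{λr} equals 𝓑_λ ⊕ 𝓑_λ unless λ = λ′v. In that case it is the quotient of 𝓑_λ ⊕ 𝓑_λ by an image of 𝓑_{λ′}. In both cases dim 𝓑_{λr} ≥ dim 𝓑_λ. So all components are nonzero. ∎

*Proof of Theorem A.* By the extra condition, RV² ∩ V²R ⊂ wV ∩ Vw. Regard the right side as a subspace of (V⊗R)⊗V. Nonzero elements of wV have rank 1 there, while nonzero elements of Vw have rank 2. So the intersection is zero. Hence R_I = 0 whenever I contains two elements differing by 2.

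The remaining sets I correspond bijectively to words λ₀Dλ₁D⋯Dλ_l, where the λ_i are words in v, r. An isolated element of I gives a letter r. A consecutive pair gives a letter D. Each tensor position not covered by these relations gives a letter v. The space R_I is the corresponding tensor product of copies of V, R and kw.

Each occurrence of a defining relation of 𝓑 in R_I lies in some R_J with J ⊋ I. So C_I is a quotient of 𝓑_{λ₀}⊗⋯⊗𝓑_{λ_l}. The generating series of Σ_I dim C_I is therefore at most

$$\frac{H_{\mathcal B}}{1-t^4H_{\mathcal B}}=\frac1{1-2t}.$$

By Lemma 1, equality holds and A is distributive. Equality also forces C_I = 𝓑_{λ₀}⊗⋯⊗𝓑_{λ_l}, which is nonzero. The description of the comodules now follows from [KV, Prop. 4.3]. ∎

## 4. Proof of Theorem C

In this section A is cubic regular with n ≥ 2 generators. The Tannakian set-up follows [RV]. The new step is a sorting procedure that separates every tensor word into two independent factors.

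### 4.1. Rotation

Let i ∈ V⊗R and j ∈ R⊗V be the tensor w, viewed in these two spaces. Let ε: R⊗V → k and ε′: V⊗R → k be the pairings inverse to i and j. They satisfy the zigzag identities

$$(1\otimes\varepsilon)(i\otimes1)=1_V=(\varepsilon'\otimes1)(1\otimes j),\qquad(\varepsilon\otimes1)(1\otimes i)=1_R=(1\otimes\varepsilon')(j\otimes1).$$

We write "cup" for i or j, and "cap" for ε or ε′. The spaces involved determine which is meant.

For a linear map F: RR → VV or F: VV → RR, define a map of the same type by

$$\rho F=(\mathrm{cap}\otimes1\otimes1)(1\otimes F\otimes1)(1\otimes1\otimes\mathrm{cup}).\tag{1}$$

The zigzag identities give

$$(F\otimes1)(1\otimes\mathrm{cup})=(1\otimes\rho F)(\mathrm{cup}\otimes1),\qquad(\mathrm{cap}\otimes1)(1\otimes F)=(1\otimes\mathrm{cap})(\rho F\otimes1).\tag{2}$$

The first of these equations determines ρF.

Let ι: R → V³ be the inclusion. Define

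$$X_0=(\varepsilon\otimes1\otimes1)(1\otimes\iota):RR\to VV,\qquad X_{m+1}=\rho(X_m^{-1}),$$

for as long as the inverses exist. This is the sequence that defines res(A). Iterations of inversion and partial transposition are familiar from lattice models [BMV].

Since (1⊗ι)i = w = (ι⊗1)j, the zigzag identities give

$$(X_0\otimes1)(1\otimes j)=\iota=(1\otimes X_0)(i\otimes1).\tag{3}$$

Thus ρX₀ = X₀.

**Lemma 4.** *Let A be non-resonant. For m ≥ 0 put F_{2m+1} = X_m and F_{−2m−1} = X_m^{-1}. Then for every odd δ,*

$$F_{-\delta}=F_\delta^{-1},\qquad\rho F_\delta=F_{2-\delta}.$$

*The map F_δ has type RR → VV if δ ≡ 1 (mod 4), and type VV → RR if δ ≡ 3 (mod 4).*

*Proof.* Put cup₂ = (1⊗cup⊗1)cup. Applying (2) twice gives

$$(F\otimes1\otimes1)\,\mathrm{cup}_2=(1\otimes1\otimes\rho^2F)\,\mathrm{cup}_2 .$$

So ρ²F = F if and only if (F⊗1⊗1)cup₂ = (1⊗1⊗F)cup₂. If F is invertible, applying F⁻¹⊗F⁻¹ turns this equation into the same equation for F⁻¹.

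The condition ρ²F = F is thus preserved by inversion, and it is clearly preserved by ρ. It holds for X₀, so it holds for every F_δ.

The identity ρF_δ = F_{2−δ} holds for δ < 0 by definition, and for δ = 1 by (3). For δ ≥ 3, apply ρ to F_δ = ρF_{2−δ}. The other assertions are immediate. ∎

### 4.2. A Tannakian presentation

Let Λ be the monoid of words in v, r, D^{±1}, where v, r, D have degrees 1, 3, 4. Let 𝒰 be the strict monoidal category with object monoid Λ, generated by

$$i:D\to vr,\quad j:D\to rv,\quad\varepsilon:rD^{-1}v\to1,\quad\varepsilon':vD^{-1}r\to1,\quad X_0:rD^{-1}r\to vv,$$

subject only to the zigzag identities. This category is rigid. Sending v, r, D to V, R, kw ≅ k defines a monoidal functor M_A from 𝒰 to finite dimensional vector spaces.

For two cubic regular algebras A and B, let G(A,B) be the coend of M_A and M_B. It is the quotient of ⊕_λ Hom(M_A(λ), M_B(λ))* whose dual is the space Nat(M_A, M_B) of all natural transformations. We use the following standard facts [Bi, §2], [Sch].

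- Since 𝒰 is rigid, the G(A,B) form a cogroupoid. The Hopf algebra G(A,A) is universal for lifting M_A to a monoidal functor with values in comodules.
- If G(A,B) and G(B,A) are nonzero, cotensoring with them gives inverse monoidal equivalences between the comodules over G(A,A) and over G(B,B).

These equivalences carry M_A to M_B. Indeed, the coaction gives a monoidal transformation between M_B and the image of M_A, and it is invertible because 𝒰 is rigid.

**Lemma 5.** *G(A,A) = aut(A).*

*Proof.* Let a Hopf algebra coact on A preserving the grading. Then V, R and kw = RV ∩ VR are comodules, and kw is invertible. The maps i and j are colinear.

A nondegenerate coinvariant tensor identifies one of its factors with a dual comodule of the other. Hence its inverse pairing is colinear. So ε, ε′ and X₀ are colinear, and M_A lifts.

Conversely, in any lift of M_A the map ι is colinear by (3). So the lift comes from a unique grading-preserving coaction on A. The two universal properties therefore agree. ∎

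The same argument applies to Q. It identifies aut(Q) with the coend over words in v and D^{±1}, where now deg D = 2, with one cup D → vv and one cap vD⁻¹v → 1. This is the case d = 2 of [RV].

### 4.3. Labels

Give an integer *label* to each letter v or r in a word of Λ. If the part of the word before that letter has degree d, the label is d for v and d+1 for r.

**Lemma 6.** *A word is determined by its sequence of labels and its degree d. The possible data are exactly those satisfying the following conditions.*

- *The even labels, read from left to right, are 0, 2, 0, 2, … modulo 4.*
- *The odd labels are 1, 3, 1, 3, … modulo 4.*
- *The numbers p, q of even and odd labels satisfy (p,q) ≡ (⌈d/2⌉, ⌊d/2⌋) modulo 2.*

*Proof.* Induct on the number of labels, using the following table. Labels and degrees are taken modulo 4.

| degree so far | (p,q) mod 2 | next letter v: label, new degree | next letter r: label, new degree |
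|---|---|---|---|
| 0 | (0,0) | 0, 1 | 1, 3 |
| 1 | (1,0) | 1, 2 | 2, 0 |
| 2 | (1,1) | 2, 3 | 3, 1 |
| 3 | (0,1) | 3, 0 | 0, 2 |

The residue of the next label determines the next letter. The value of that label determines the power of D before the letter. The total degree determines the final power of D. ∎

The generating morphisms of 𝒰, tensored on both sides with identities, preserve the degree. They act on labels as follows:

- a cup inserts an adjacent pair (b, b+2);
- a cap deletes an adjacent pair (b+2, b);
- X₀ replaces an adjacent pair (b+1, b) by (b, b+1).

Conversely, every such operation between two words of the same degree comes from a generating morphism.

Now let A be non-resonant. Suppose a word has adjacent labels (a,b) of different parity. The corresponding letters are r, r if a − b ≡ 1 (mod 4), and v, v if a − b ≡ 3 (mod 4). By Lemma 6, exchanging the two labels gives another word of the same degree, and the letters in the other positions keep their types. The *flip* (a,b) → (b,a) is the linear map that applies F_{a−b} to the two tensor factors.

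**Lemma 7.** *If A and B are non-resonant, every natural transformation M_A → M_B commutes with all flips.*

*Proof.* Flips with a − b = 1 come from 𝒰. Commuting with a flip is equivalent to commuting with its inverse. By (1) and Lemma 4, the flip of (b+2, a) is the composite

$$(b+2,a)\to(b+2,a,b,b+2)\to(b+2,b,a,b+2)\to(a,b+2)\tag{4}$$

of a cup, the flip of (a,b), and a cap. So the assertion for the difference δ implies the assertion for −δ and for 2−δ. Starting from δ = 1, this reaches every odd integer. ∎

### 4.4. Sorting

Call a word *sorted* if all its even labels precede all its odd labels. Any word λ can be turned into a sorted word λ° by flipping adjacent pairs of the form (odd, even).

Two different such pairs occupy disjoint positions, so their flips commute. By induction on the number of inversions, the composite

$$\theta_\lambda:M_A(\lambda)\xrightarrow{\ \sim\ }M_A(\lambda^\circ)$$

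is independent of the order of the flips. Consequently θ_μ F = θ_λ for every flip F from λ to μ.

**Lemma 8.** *Let κ: λ → μ be a cup or a cap. Then θ_μ κ = κ° θ_λ, where κ°: λ° → μ° inserts or deletes the same pair of labels.*

*Proof.* Let a and b have different parity. Equation (2) and Lemma 4 give

$$(1\otimes F_{a-b-2})(F_{a-b}\otimes1)(1\otimes\mathrm{cup})=\mathrm{cup}\otimes1,$$
$$(\mathrm{cap}\otimes1)(1\otimes F_{a-b})(F_{a-b-2}\otimes1)=1\otimes\mathrm{cap}.$$

Thus a label a can be moved across both entries of a cup (b, b+2) or a cap (b+2, b).

Sort the longer of the two words, treating the distinguished pair as a single block. Each step is of one of two kinds. It may move a label across the block, which leaves the shorter word unchanged. Or it may be a flip away from the block, which is also a flip of the shorter word. Both kinds of step commute with the cup or cap. ∎

**Proposition 9.** *Let A and B be non-resonant. Restriction identifies Nat(M_A, M_B) with the space of families f_λ: M_A(λ) → M_B(λ), indexed by sorted words, that commute with all cups and caps between sorted words.*

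*Proof.* By Lemma 7, a natural transformation satisfies

$$f_\lambda=(\theta^B_\lambda)^{-1}f_{\lambda^\circ}\,\theta^A_\lambda .$$

So restriction is injective. Conversely, extend a family on sorted words by this formula. The extension commutes with all flips, in particular with X₀. By Lemma 8 it commutes with all cups and caps. ∎

For p ∈ ℤ/2, define a quiver 𝒯_p as follows. Its vertices are the integer sequences (a₁,…,a_l) with a_s ≡ s−1 and l ≡ p modulo 2. Its arrows are cups, which insert an adjacent pair (a, a+1), and caps, which delete an adjacent pair (a+1, a).

Let T_n be the representation of 𝒯_p that assigns (kⁿ)^{⊗l} to a sequence of length l. A cup inserts Σ_s e_s⊗e_{n+1−s}, and a cap applies the inverse pairing. Let G_p(n,n′) be the coend of T_n and T_{n′} over 𝒯_p.

Write even labels as 2a and odd labels as 2a+1. By Lemma 6, the sorted words of degree d, with their cups and caps, form the product quiver

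$$\mathcal T_{\lceil d/2\rceil}\times\mathcal T_{\lfloor d/2\rfloor}.$$

On this product, M_A is the external tensor product of two representations. In each of them, an entry a contributes an n-dimensional space that depends only on a. The cup (a, a+1) is a nondegenerate tensor, and the cap (a+1, a) is its inverse.

Choose a basis for the space of the entry 0. Then choose bases for the other entries successively, in both directions, so that every cup becomes Σ e_s⊗e_{n+1−s}. This identifies both representations with T_n.

Suppose B has n′ generators. Proposition 9 says that the natural map from the coend over sorted words to G(A,B) has bijective dual. So that map is bijective, and

$$G(A,B)_d\;\cong\;G_{\lceil d/2\rceil}(n,n')\otimes G_{\lfloor d/2\rfloor}(n,n').\tag{5}$$

For A = B this is an isomorphism of coalgebras.

**Proof of Theorem C(1).** In the presentation of aut(Q), label each v by the degree of the part of the word before it. The words of degree m then form the quiver 𝒯_m. The same choice of bases gives aut(Q)_m ≅ G_m(n,n). Now apply (5) and Lemma 5. ∎

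**Proof of Theorem C(2).** The algebra Q is Koszul and regular of dimension 2, so aut(Q) is quasi-hereditary by [RV]. Quasi-heredity passes to direct summands and direct sums of coalgebras, and to tensor products with the product order. So aut(A) is quasi-hereditary.

By [RV], the words in v and D^{±1} form a basis of the representation ring of aut(Q). By (5), the M_A(λ) with λ sorted therefore form a basis of the representation ring of aut(A).

Flips are isomorphisms of comodules by Lemma 7, and each word is equivalent under flips to exactly one sorted word. So the representation ring is the monoid ring of Λ modulo flips. Every flip is obtained from one of the flips (0, 4e+1) ↔ (4e+1, 0) in degree 4e+2 by multiplying with words on both sides. These two label sequences belong to vD^e v and D^e rD^{−e−1}rD^e. This gives the stated presentation. ∎

### 4.5. Monoidal equivalence

**Lemma 10.** *For n, n′ ≥ 2 we have G₀(n,n′) ≠ 0.*

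*Proof.* We construct a morphism f: T_n → T_{n′} with f_∅ = 1, by induction on the length of λ. This is the usual extension argument for Reedy diagrams.

Call an adjacent pair (a, a+1) in λ a *rise*, and an adjacent pair (a+1, a) a *fall*. Let λ_s be λ with the pair at position s deleted. Let λ_{ss′} be λ with two disjoint pairs deleted.

Let E be the quotient of ⊕_{rises s} T_n(λ_s) that identifies the two images of T_n(λ_{ss′}), for all disjoint rises s, s′. The cups induce a map α: E → T_n(λ).

We claim that α is injective. Order monomials lexicographically, with e₁ largest. The space E is spanned by elements [s,μ], where μ is a monomial of T_n(λ) having e₁e_n at the rise s. The image of [s,μ] has leading monomial μ.

Since n ≥ 2, two occurrences of e₁e_n in μ are disjoint. So the relations of E express [s,μ] − [s′,μ] in terms of elements with smaller monomials. Hence E is spanned by one element for each such μ. The images of these elements have distinct leading monomials, which proves the claim.

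Dually, let E′ ⊂ ⊕_{falls s} T_{n′}(λ_s) consist of the tuples whose images agree in T_{n′}(λ_{ss′}) for all disjoint falls. The transpose of the same argument shows that the caps give a surjection β: T_{n′}(λ) → E′.

The maps f already constructed induce maps φ: E → T_{n′}(λ) and ψ: T_n(λ) → E′. A cup into λ followed by a cap is either an identity, or a cap followed by a cup through a shorter sequence. Therefore βφ = ψα.

Define f_λ to be φα⁻¹ on α(E). On a complement of α(E), let it be any lift of ψ through β. Then f_λα = φ and βf_λ = ψ, which completes the induction. ∎

**Lemma 11.** *QS-equivalent cubic regular algebras have the same value of res.*

*Proof.* A QS-equivalence is exact and monoidal, and it identifies the generating comodules V. So it identifies the subobjects R = ker(V³ → A₃) and kw = RV ∩ VR, together with the maps ι, i and j. It also identifies ε and ε′, since these are determined by the zigzag identities. Hence it identifies X₀.

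By (4), each X_m that is defined is a morphism of comodules built from these maps by tensor products, composition and inversion. An equivalence preserves and reflects isomorphisms. ∎

**Proof of Theorem C(3).** If B is QS-equivalent to A, it is non-resonant by Lemma 11.

Conversely, let B be non-resonant. By (5) and Lemma 10, both G(A,B) and G(B,A) are nonzero. By §4.2 there is a monoidal equivalence taking M_A to M_B. By (3) it takes the inclusion R ⊂ V³ of A to that of B. Being exact, it takes the graded algebra A to B.

If n = n′, apply Proposition 9 in every degree to the identity of T_n ⊠ T_n. This gives an invertible natural transformation M_A → M_B. Convolution with it and with its inverse identifies G(A,B) with aut(A) as an aut(A)-comodule. So the bi-Galois object is cleft, and the equivalence comes from a 2-cocycle [Sch]. ∎

## 5. Proof of Theorem D

The invariance of res is Lemma 11. Now let char k = 0.

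In each example below there is a nondegenerate tensor g ∈ V⊗V and an isomorphism ι: V → R with (1⊗ι)g = (ι⊗1)g. We take this element as w and identify R with V. Then both cups are g, and both caps are the inverse pairing ĝ.

Let P be the transposition of V⊗V, and let e = g∘ĝ ∈ End(V⊗V). By (2),

$$\rho(1)=e,\qquad\rho(e)=1,\qquad\rho(P)=P .$$

We compute the X_m up to nonzero scalars.

**Yang–Mills algebras.** These are cubic regular by [CDV]. Here g = Σ x_s², and the relations are Σ_s [x_s,[x_s,y]] for y ∈ V. So we may take

$$\iota(y)=\sum_s x_syx_s-\tfrac12(gy+yg),\qquad X_0=P-\tfrac12-\tfrac12e .$$

We have Pe = eP = e and e² = ne. The operator X = P − a + be has eigenvalues 1−a, −1−a and 1−a+nb. If these are nonzero, direct multiplication shows that ρ(X⁻¹) is proportional to P − a′ + b′e, where

$$a'=\frac{b(1+a)}{1-a+nb},\qquad b'=a .$$

The initial pair (a,b) = (1/2, −1/2) gives an invertible operator. It maps to (3/(2n−2), 1/2).

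For n ≥ 3, this second pair lies in the set of rational pairs with 0 < a < 1 and b > 0. On that set all three eigenvalues are nonzero. The set is preserved, because 0 < a′ < 2/n.

For n = 2, the m-th pair is (m + 1/2, m − 1/2), and again no eigenvalue vanishes. So every Yang–Mills algebra is non-resonant.

**Type A.** Here g = x² + y², and the relations are [AS]

$$\iota(x)=\alpha(xy^2+y^2x)+\beta\,yxy+\gamma\,x^3,\qquad\iota(y)=\alpha(yx^2+x^2y)+\beta\,xyx+\gamma\,y^3 .$$

At (α,β,γ) = (0,1,1) we have X₀ = P, and hence X_m = P for all m. By induction, every det X_m is therefore a nonzero homogeneous rational function of (α,β,γ), defined over ℚ. The resonant parameters thus lie on countably many curves. In particular, A is non-resonant whenever α/γ and β/γ are algebraically independent over ℚ.

**Down-up algebras.** For t ∈ k^×, put g = xy + t·yx and ι(z) = gz + zg. The relations are

$$x^2y+(1+t)xyx+t\,yx^2,\qquad xy^2+(1+t)yxy+t\,y^2x .$$

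They define a noetherian down-up algebra, which is cubic regular [KMP]. Here X₀ = 1 + e and e² = (t + t⁻¹)e.

Put p_{−1} = −1, and p_m = t^{−m} + t^{−m+1} + ⋯ + t^m for m ≥ 0. Then p_{m+1} = (t + t⁻¹)p_m − p_{m−1}, and so

$$(p_me-p_{m-1})(p_{m+1}-p_me)=-p_{m-1}p_{m+1}.$$

By induction, X_m is proportional to p_m e − p_{m−1} for as long as it is defined. This operator has eigenvalues −p_{m−1} and p_{m+1}.

Hence res(A) = h if t is a primitive (2h+3)-th root of unity, and res(A) = ∞ for all other t. Every value occurs, and Lemma 11 finishes the proof. ∎
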